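\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\epsilon}
\newcommand{\erm}{\hat f_n}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ip}[1]{\langle #1\rangle_n}
\DeclareMathOperator{\Ent}{Ent}
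\DeclareMathOperator{\conv}{conv}

\title{The Minimal Error of Empirical Risk Minimization in Random Design:\\ A Sharp Threshold and a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound from below the out-of-sample error of Empirical Risk Minimization (ERM) over a convex, uniformly bounded class, at every regression function and every sample size. The bound uses the Gaussian complexity of the class at all scales. It implies the lower bound of Kur and Rakhlin and can exceed it by a power of the sample size. It depends on one parameter, whose critical value we determine: the bound is true above $1+\sqrt{2\pi}$ and false below. In particular, Chatterjee's fixed design formula does not give a lower bound in random design. We also prove a converse for every class and every regression function. Together, these results characterize the smallest error of ERM over the convex classes that agree with a given one up to a constant dilation. A version of the lower bound holds for unbounded classes and for any noise of finite variance.
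\end{abstract}

\section{Introduction}

Least squares over a large model sometimes performs much better than its worst case, because the function that generated the data lies in a simple part of the model. In fixed design, the extent of this adaptation is understood. The error over a convex class is given by a variational formula in the Gaussian complexities of the balls around the regression function \citep{chatterjee2014new}.

Much less is known about the out-of-sample error. A rich class can fit the noise with narrow spikes, which are visible on the sample and nearly invisible to the population, so the two errors need not be comparable. \citet{kur2021minimal} proved a lower bound that survives this difficulty. They showed that ERM can beat the squared Gaussian complexity of the class only if a very small neighborhood of the regression function carries a fixed fraction of that complexity. Their bound compares this neighborhood with the whole class and ignores the scales in between. As a result, it never exceeds the parametric rate on a Donsker class. The fraction that it yields is below $10^{-7}$, and conditions that guarantee a fast rate were left for further work.

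This paper identifies a single radius that addresses all three points. Informally, ERM is pushed out of a neighborhood of the regression function whenever some larger neighborhood is more complex by a factor above $1+\sqrt{2\pi}$, and the surplus pays for the distance to be traveled. No smaller factor has this effect. Conversely, if no larger neighborhood has such a surplus, then contracting the class by constant factors confines ERM to the small neighborhood. The converse holds for each class separately, so the lower bound is optimal in a stronger sense than being attained by an example.

\section{Formal Model}

Let $\cF$ be a convex class of functions on a domain $\cX$, and let $f_0\in\cF$. We observe $Y_i=f_0(X_i)+\xi_i$ for $i=1,\dots,n$, where $X_i\sim\PP$ and $\xi_i\sim N(0,1)$ are all independent. An ERM is any measurable selection
\[
\erm\in\mathop{\rm argmin}_{f\in\cF}\ \frac1n\sum_{i=1}^n(Y_i-f(X_i))^2 .
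\]
The selection may even depend on $f_0$ and $\PP$. As usual, we assume that suprema are measurable and that minimizers exist. We write $\PP_n$ for the empirical measure, $\|\cdot\|_{\PP}$ for the norm of $L_2(\PP)$, and $\|\cdot\|_n$, $\ip{\cdot,\cdot}$ for the norm and inner product of $L_2(\PP_n)$. We also write $\ip{\bxi,f}=n^{-1}\sum_i\xi_if(X_i)$. The letters $c,C$ denote positive absolute constants, which may differ between occurrences. For $\cG\subseteq\cF$ and $t\ge0$, set
\[
\cW(\cG):=\E\sup_{g\in\cG}\ip{\bxi,g-f_0},\qquad
B_{\PP}(f_0,t):=\{f\in\cF:\|f-f_0\|_{\PP}\le t\},\qquad
w(t):=\cW(B_{\PP}(f_0,t)).
\]
The function $w$ is nondecreasing and concave, and $w(t)/t$ is nonincreasing. If $\cF\subseteq[-1,1]^{\cX}$, then $w(2)=\cW(\cF)\le1$. We call $\cF$ \emph{non-degenerate} if it contains two functions at $L_2(\PP)$-distance at least $1/2$.

The closest earlier result is \citet[Theorem 3.1]{kur2021minimal}. For a non-degenerate convex $\cF\subseteq[-1,1]^{\cX}$ and large $n$, it states that
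\begin{equation}\label{eq:KR}
\E\|\erm-f_0\|_{\PP}^2\ \ge\ c\min\{\cW(\cF)^2,t_l^2\},\qquad t_l:=\sup\{t\ge0:w(t)\le l\,\cW(\cF)\},
\end{equation}
where $l<10^{-7}$ is an absolute constant and $\sup\emptyset=0$.\footnote{Their definition uses the empirical ball of radius one around $f_0$ in place of $\cF$. This can only decrease $t_l$, and our counterexample covers both versions.} In the opposite direction, the error is at most of order $\bar t^{\,2}+n^{-1}$, where $\bar t$ is the positive solution of $w(t)=t^2$ \citep[cf.][]{bartlett2005local}.

In fixed design, \citet{chatterjee2014new} showed that the in-sample distance to $f_0$ concentrates around the maximizer of $w(t)-t^2/2$, with $w$ computed on the design points. Further results in fixed design and in the sequence model include \citet{bellec2017optimistic,wei2020gauss,prasadan2024facts,shang2026instance}. In random design, \citet{bartlett2006empirical} analyze ERM through the empirical process on level sets of the excess risk, and \citet{geer2017concentration} and \citet{saumard2017concentration} prove concentration of the excess risk under additional conditions. \citet{kur2023variance} bound the variance of ERM in terms of the discrepancy between the two norms. We know of no improvement of \eqref{eq:KR} under convexity and boundedness alone.

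We ask two questions. What is the best lower bound that can be read from the function $w$? How much of the complexity of $\cF$ must a neighborhood of $f_0$ carry in order to retain the ERM?

\section{Main Results}

Our results are stated in terms of the following radius. For $A\ge1$, let
\begin{equation}\label{eq:tau}
\tau_A=\tau_A(f_0,\cF):=\inf\big\{t\ge0:\ w(r)\le A\,w(t)+tr\ \text{ for all }r\ge0\big\}.
\end{equation}
The condition in \eqref{eq:tau} holds for every $t>\tau_A$ and fails for every $t<\tau_A$.

The case $A=1$ is the population version of Chatterjee's formula. Indeed, if $t_*$ maximizes $w(t)-t^2/2$, then $w(r)\le w(t_*)+t_*(r-t_*)$ for all $r$, which gives $t_*/2\le\tau_1\le t_*$. For larger $A$, the radius disregards growth of $w$ by a factor of at most $A$. The critical factor turns out to be
\[
\kappa:=1+\sqrt{2\pi}=3.506\ldots
\]

\subsection{Lower Bound at All Scales}

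\begin{theorem}\label{thm:lower}
Let $\cF\subseteq[-1,1]^{\cX}$ be convex, let $A>\kappa$, and put $\eps=1-\kappa/A$. For every $n\ge1$ and $f_0\in\cF$, every ERM satisfies
\[
\Pr\Big(\|\erm-f_0\|_{\PP}<\frac{\eps}{24}\,\tau_A\Big)\le\exp\Big(-c\,\eps^4n\big(\tau_A^2+\cW(\cF)^2\big)\Big).
\]
If $\cF$ is non-degenerate, then also $\E\|\erm-f_0\|_{\PP}^2\ge c\,\eps^6\tau_A^2$.
\end{theorem}

The single scale $r=2$ already gives \eqref{eq:KR}. Let $l<1/\kappa$ and choose $A\in(\kappa,1/l)$. Every $t<\min\{t_l,(1-Al)\cW(\cF)/2\}$ satisfies $Aw(t)+2t<w(2)$, so $\tau_A$ is at least this minimum. This proves the following.

\begin{corollary}\label{cor:KR}
For a non-degenerate convex $\cF\subseteq[-1,1]^{\cX}$, the bound \eqref{eq:KR} holds for all $n\ge1$ and all $l<1/\kappa=0.285\ldots$, with a constant that depends only on $l$.
\end{corollary}

The threshold $\kappa$ cannot be improved in either statement.

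\begin{theorem}\label{thm:sharp}
Let $1\le A<\kappa$ and $l>1/\kappa$. There exist $\PP$, a non-degenerate convex $\cF\subseteq[-1,1]^{\cX}$ and $f_0\in\cF$, none depending on $n$, such that $\tau_A$, $t_l$ and $\cW(\cF)$ stay bounded away from zero as $n\to\infty$, while $\E\|\erm-f_0\|_{\PP}^2$ is exponentially small in $n$ for every ERM.
\end{theorem}

With $A=1$, this shows that Chatterjee's formula may predict an error of constant order when the true error is exponentially small. We make no claim about the boundary case $A=\kappa$.

\subsection{A Matching Upper Bound}

The next theorem says that every class is within a constant dilation of one on which ERM attains the radius $\tau_A$.

\begin{theorem}\label{thm:upper}
Let $\cF\subseteq[-1,1]^{\cX}$ be convex, $f_0\in\cF$, $n\ge1$, $A\ge1$ and $t>\tau_A(f_0,\cF)$. There is a convex class $\cF'$ with
\[
f_0+\frac cA(\cF-f_0)\subseteq\cF'\subseteq\cF
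\]
such that every ERM $\erm'$ over $\cF'$ satisfies
\[
\E\|\erm'-f_0\|_{\PP}^2\le C(t^2+n^{-1}),\qquad
\Pr\big(\|\erm'-f_0\|_{\PP}>Ct\big)\le C\exp\Big(-\frac{cn}{A}\big(t^2+\cW(\cF)^2\big)\Big).
\]
\end{theorem}

To combine the two directions, let $\cE_L(f_0,\cF)$ be the infimum of $\E\|\erm'-f_0\|_{\PP}^2$ over all convex $\cF'$ with $f_0+L^{-1}(\cF-f_0)\subseteq\cF'\subseteq\cF$ and all ERMs $\erm'$ over $\cF'$.

\begin{corollary}\label{cor:two}
For every convex $\cF\subseteq[-1,1]^{\cX}$, $f_0\in\cF$, $n\ge1$ and $L\ge C$,
\[
c\,\tau_{4L}^2-n^{-1}\ \le\ \cE_L(f_0,\cF)\ \le\ C\big(\tau_{cL}^2+n^{-1}\big).
\]
\end{corollary}

Thus, up to constants and the parametric term, no lower bound that is stable under such changes of the class can beat Theorem~\ref{thm:lower} on any instance.

\begin{remark}\label{rem:limits}
The class $\cF'$ depends on $f_0$, $\PP$ and $n$, so Theorem~\ref{thm:upper} does not define a new estimator. Passing to $\cF'$ is necessary, and the constant in the index of $\tau$ matters. Appendix~\ref{sec:example} gives a class with $\tau_4=0$ for which $\tau_{3.6}$, and hence the error of ERM, is of constant order.
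\end{remark}

\subsection{A Donsker Example}

When $\cW(\cF)$ is of order $n^{-1/2}$, the bound \eqref{eq:KR} gives at most $n^{-1}$. The intermediate scales can give polynomially more, even for the most favorable $f_0$. Let $(\varphi_j)_{j\ge1}$ be orthonormal in $L_2(\PP)$ with $|\varphi_j|\le\sqrt2$. For $\beta>1/2$, consider the Sobolev class
\[
\cF_\beta=\Big\{\sum_j\theta_j\varphi_j:\ \sum_jj^{2\beta}\theta_j^2\le R^2\Big\}\subseteq[-1,1]^{\cX},\qquad R^{-2}=2\sum_jj^{-2\beta}.
\]

\begin{corollary}\label{cor:sob}
For $n\ge n_0(\beta)$, ERM over $\cF_\beta$ satisfies $\E\|\erm-f_0\|_{\PP}^2\asymp\tau_4^2\asymp\bar t^{\,2}$ at every $f_0\in\cF_\beta$, and
\[
\inf_{f_0\in\cF_\beta}\E\|\erm-f_0\|_{\PP}^2\asymp n^{-\frac{4\beta}{4\beta+1}}.
\]
The implied constants depend only on $\beta$.
\end{corollary}

In the Gaussian sequence model, this exponent was found by \citet{wei2020gauss}.

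\subsection{General Lower Bound}

Theorem~\ref{thm:lower} follows from a comparison of the ball $B_{\PP}(f_0,t)$ with an arbitrary bounded subclass. The first part of this comparison needs neither Gaussian noise nor boundedness of $\cF$.

\begin{lemma}\label{lem:general}
Let $\cF$ be convex. Let the $\xi_i$ be i.i.d.\ copies of a centered variable $\xi$ of variance $\sigma^2\in(0,\infty)$, independent of the design, and define $\cW$ and $w$ with this noise. Let $f_0\in\cG\subseteq\cF$ and $b,\varrho>0$ satisfy
\[
\sup_{g\in\cG}\|g-f_0\|_\infty\le b,\qquad\E\sup_{g\in\cG}\|g-f_0\|_n^2\le\varrho^2 .
\]
Put $\kappa_b:=1+b\max\{\Pr(\xi\ge0),\Pr(\xi\le0)\}/\E\xi_+$, and let $t\ge0$.
\begin{enumerate}
\item[(i)] Every ERM satisfies
\[
\Pr\big(\|\erm-f_0\|_{\PP}>t\big)\ge\frac{\big(\cW(\cG)-\kappa_bw(t)-t\varrho\big)_+^2}{\cW(\cG)^2+b^2\sigma^2/n}.
\]
\item[(ii)] If $\xi\sim N(0,1)$, $\cF\subseteq[-1,1]^{\cX}$, and $\kappa w(t)+t\varrho\le(1-\eps)\cW(\cG)$ for some $\eps\in(0,1)$, then
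\[
\Pr\big(\|\erm-f_0\|_{\PP}\le t\big)\le\exp\Big(-\frac{c\,\eps^4n\,\cW(\cG)^2}{\varrho^2+\cW(\cG)}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{remark}\label{rem:b}
For standard Gaussian noise, $\kappa_b=1+b\sqrt{\pi/2}$, so $\kappa_2=\kappa$. Appendix~\ref{sec:example} shows that this value is optimal for every $b$. It also shows that Theorem~\ref{thm:lower} fails for every $A$ if uniform boundedness is weakened to an envelope of $L_q(\PP)$-norm at most one, with $q<\infty$.
\end{remark}

We turn to the proofs. Like \citet{kur2021minimal}, we start from the first-order optimality condition, and the difficulty is the cross term $\ip{\erm-f_0,g-f_0}$. They control it uniformly, by a net and Talagrand's inequality. We bound it by the increase in the optimal value under a small perturbation of the least squares objective. A new comparison inequality then shows that this perturbation gains no more than a small increase in the noise level would.

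\section{Proof of Lemma \ref{lem:general}}

\paragraph{Notation}
In Sections 4--6 and Appendix A we translate the class so that $f_0=0$. A class bounded by one is then bounded by two. We write $K_t=B_{\PP}(f_0,t)$. The ERM maximizes the concave function $J(f)=\ip{\bxi,f}-\frac12\|f\|_n^2$, and therefore
\begin{equation}\label{eq:kkt}
\ip{\bxi-\erm,\,g-\erm}\le0\qquad\text{for all }g\in\cF.
\end{equation}
For $\lambda\ge0$, let $\phi_\lambda(y)=\sup_{|z|\le b}(yz-\lambda z^2/2)$ be the Huber function. It is even, convex and $b$-Lipschitz, it vanishes at zero, and
\begin{equation}\label{eq:huber}
|yz|\le\phi_\lambda(y)+\frac\lambda2z^2\quad(|z|\le b),\qquad\qquad\phi_\lambda(y)\le\frac{y^2}{2\lambda}\quad(\lambda>0).
\end{equation}
Finally, for $\delta>0$, define $\eta(\delta)>0$ by
\[
1+\eta(\delta)=\frac{\max\{\E(\delta+\xi)_+,\ \E(\delta-\xi)_+\}}{\E\xi_+}.
\]

The comparison inequality concerns offset processes in the sense of \citet{liang2015learning}. Its proof changes one coordinate at a time, as does the proof of the contraction principle \citep{ledoux1991probability}.

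\begin{lemma}\label{lem:compare}
Let $\cH$ be any class containing $0$. Let $\psi$ be even, convex and $\delta$-Lipschitz, with $\psi(0)=0$. Then
\[
\E\sup_{h\in\cH}\big\{J(h)+\PP_n\psi(h)\big\}\le\E\sup_{h\in\cH}\big\{J(h)+\eta(\delta)\ip{\bxi,h}\big\}+\sup_{h\in\cH}\PP\psi(h).
\]
\end{lemma}

\begin{proof}
Write $\eta=\eta(\delta)$. We first show that every convex $G_0:\R\to[0,\infty)$ with $G_0(0)=0$ satisfies
\begin{equation}\label{eq:oned}
\E\max\{G_0(\xi+\delta),G_0(\xi-\delta)\}\le\E G_0((1+\eta)\xi).
\end{equation}
There are nonnegative measures $\nu_\pm$ on $[0,\infty)$ such that $G_0(z)=\int(z-y)_+\,d\nu_+(y)+\int(-z-y)_+\,d\nu_-(y)$. The maximum in \eqref{eq:oned} is at most
\[
\int(\xi+\delta-y)_+\,d\nu_+(y)+\int(-\xi+\delta-y)_+\,d\nu_-(y).
\]
Since $\E\xi_+=\E(-\xi)_+$, the definition of $\eta$ is symmetric in $\pm\xi$. It therefore suffices to prove that
\[
D(y):=\E((1+\eta)\xi-y)_+-\E(\xi+\delta-y)_+=\int_y^\infty\Big[\Pr\Big(\xi>\frac z{1+\eta}\Big)-\Pr(\xi>z-\delta)\Big]dz
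\]
is nonnegative for $y\ge0$. The integrand is nonpositive for $z\le z_0:=\delta(1+\eta)/\eta$ and nonnegative for $z\ge z_0$. Hence $D(y)\ge0$ for $y\ge z_0$, and $D(y)\ge D(0)$ for $y\le z_0$. The definition of $\eta$ gives $D(0)\ge0$, which proves \eqref{eq:oned}.

Now multiply the claimed inequality by $n$. For $i=1,\dots,n$ in turn, we replace the term $\psi(h(X_i))$ by $\eta\xi_ih(X_i)$. We show that each replacement lowers the expected supremum by at most $\sup_{\cH}\PP\psi(h)$.

Condition on all pairs except $(X_i,\xi_i)$, and let $a(h)$ be the sum of the terms with index different from $i$. The quadratic terms make $a$ bounded above. Fix $\zeta>0$ and choose $h^\circ\in\cH$ with $a(h^\circ)\ge\sup a-\zeta^2/2$. \emph{This function does not depend on $X_i$.} For a fixed value $X_i=x$, consider the finite convex function
\[
G(z)=\sup_{h\in\cH}\big\{a(h)+zh(x)-h(x)^2/2\big\}.
\]
Let $(h_k)$ be a maximizing sequence for $G(0)$. Comparison with $h^\circ$ gives $\limsup_kh_k(x)^2\le h^\circ(x)^2+\zeta^2$. A limit point $v$ of $(h_k(x))$ thus satisfies $|v|\le|h^\circ(x)|+\zeta$ and $G_0(z):=G(z)-G(0)-vz\ge0$ for all $z$. Using $\psi(y)\le\psi(v)+\delta|y-v|$, we get
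\begin{align*}
\sup_{h\in\cH}\big\{a(h)+\xi_ih(x)-h(x)^2/2+\psi(h(x))\big\}
&\le\psi(v)+\max_\pm\{G(\xi_i\pm\delta)\mp\delta v\}\\
&=\psi(v)+G(0)+v\xi_i+\max_\pm G_0(\xi_i\pm\delta).
\end{align*}
By \eqref{eq:oned} and $\E\xi_i=0$, the expectation of the right side over $\xi_i$ is at most
\[
\psi(h^\circ(x))+\delta\zeta+\E G((1+\eta)\xi_i).
\]
The last term is the expected supremum after the replacement. It remains to integrate over $x$, bound $\PP\psi(h^\circ)$ by its supremum over $\cH$, and let $\zeta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:general}]
We may assume $w(t)<\cW(\cG)$, since otherwise there is nothing to prove. As $\cG\subseteq K_\varrho$, this forces $t<\varrho$. Set $\lambda=t/\varrho\in[0,1)$ and $\phi=\phi_\lambda$. By \eqref{eq:huber}, every $h\in K_t$ has $\PP\phi(h)\le t\varrho/2$. This also holds when $t=0$, because then $h=0$ almost everywhere.

For $\gamma\ge0$, let $M_\gamma=\sup_{h\in K_t}\{J(h)+\gamma\PP_n\phi(h)\}$. Fix $\gamma>0$ and define
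\[
S=\sup_{g\in\cG}\ip{\bxi,g},\qquad
Z=S-\sup_{h\in K_t}\ip{\bxi,h}-\frac\lambda2\sup_{g\in\cG}\|g\|_n^2-\frac{M_\gamma-M_0}{\gamma}.
\]
Note that $Z\le S$. For every $g\in\cG$, \eqref{eq:kkt} and \eqref{eq:huber} give
\[
\ip{\bxi,g}\le\ip{\bxi,\erm}+\ip{\erm,g}\le\ip{\bxi,\erm}+\frac\lambda2\|g\|_n^2+\PP_n\phi(\erm).
\]
On the event $\cA=\{\erm\in K_t\}$ we have $M_0=J(\erm)$, and so $\gamma\PP_n\phi(\erm)\le M_\gamma-M_0$. Hence $Z\le0$ on $\cA$.

On the other hand, Lemma~\ref{lem:compare} with $\psi=\gamma\phi$ gives $\E M_\gamma\le\E M_0+\eta(\gamma b)w(t)+\gamma t\varrho/2$. Since $\lambda\varrho^2=t\varrho$, it follows that
\begin{equation}\label{eq:mean}
\E Z\ge\cW(\cG)-\Big(1+\frac{\eta(\gamma b)}\gamma\Big)w(t)-t\varrho .
\end{equation}

\emph{Part (i).} We have $\E Z\le\E[S1_{\cA^c}]\le(\E S^2)^{1/2}\Pr(\cA^c)^{1/2}$. Deleting the $i$-th summand changes $S$ by at most $b|\xi_i|/n$. The Efron--Stein inequality therefore gives $\E S^2\le\cW(\cG)^2+b^2\sigma^2/n$. The right derivative of $\E(\delta\pm\xi)_+$ at $\delta=0$ is $\Pr(\pm\xi\ge0)$, so $1+\eta(\gamma b)/\gamma\to\kappa_b$ as $\gamma\to0$. Now \eqref{eq:mean} proves (i).

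\emph{Part (ii).} Take $b=2$ and $\gamma=\eps/4$. At zero, the function $\delta\mapsto\E(\delta+\xi)_+$ has value $(2\pi)^{-1/2}$ and derivative $1/2$. Its second derivative is at most $(2\pi)^{-1/2}$ everywhere. Thus $\eta(\delta)\le\delta\sqrt{\pi/2}+\delta^2/2$, and $1+\eta(2\gamma)/\gamma\le\kappa+\eps/2$. By \eqref{eq:mean} and the hypothesis, $\E Z\ge\eps\cW(\cG)/2$.

The variable $Z$ is a linear combination of five suprema of the form treated in Lemma~\ref{lem:conc}, indexed by $\cG$ or $K_t$. The coefficients are at most $4/\eps$ in absolute value. Since $t^2\le t\varrho\le\cW(\cG)$, Lemma~\ref{lem:local} gives $\E\sup_{K_t}\|h\|_n^2\le12\cW(\cG)$. By Lemma~\ref{lem:conc} and H\"older's inequality, for $0\le u\le c\eps$,
\[
\Pr(\cA)\le\E e^{-unZ}\le\exp\Big(-\frac{un\eps\cW(\cG)}2+\frac{Cu^2n(\varrho^2+\cW(\cG))}{\eps^2}\Big).
\]
Choosing $u=c_1\eps^3\cW(\cG)/(\varrho^2+\cW(\cG))$ with a small absolute constant $c_1$ proves (ii).
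\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

\begin{proof}
Assume $\tau_A>0$, and let $t=\tau_A/2$. There is an $r_1$ with $w(r_1)>Aw(t)+tr_1$. Since $w$ is constant on $[2,\infty)$, we may take $r_1\le2$, and necessarily $r_1>t$. Put
\[
m=\max\{t,\cW(\cF)\},\qquad r=\max\{r_1,\cW(\cF)\}\in[m,2].
\]
Then $w(r)\ge Aw(t)$. We also have $w(r)\ge r\cW(\cF)/2$, because $w(r)/r$ is nonincreasing. If $t>\cW(\cF)$, then $r=r_1$ and $w(r)\ge tr$. In all cases, $w(r)\ge rm/2\ge m^2/2$. By Lemma~\ref{lem:local},
\[
\E\sup_{g\in K_r}\|g\|_n^2\le r^2+11w(r)\le26\,w(r)^2/m^2 .
\]
We may therefore take $\cG=K_r$ and $\varrho=6w(r)/m$ in Lemma~\ref{lem:general}. At the radius $t'=\eps t/12=\eps\tau_A/24$,
\[
\kappa w(t')+t'\varrho\le\frac\kappa Aw(r)+\frac\eps2w(r)=\Big(1-\frac\eps2\Big)w(r).
\]
Moreover, $w(r)^2/(\varrho^2+w(r))\ge m^2/38$. Part (ii) of the lemma now gives the probability bound.

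Finally, suppose that $\|f_1-f_2\|_{\PP}\ge1/2$ for some $f_1,f_2\in\cF$. Since $\|f_1-f_2\|_n\le2$,
\[
\cW(\cF)\ge\frac12\E|\ip{\bxi,f_1-f_2}|=\frac{\E\|f_1-f_2\|_n}{\sqrt{2\pi n}}\ge\frac{\E\|f_1-f_2\|_n^2}{2\sqrt{2\pi n}}\ge\frac1{8\sqrt{2\pi n}}.
\]
Hence $\|\erm\|_{\PP}\ge\eps\tau_A/24$ with probability at least $c\eps^4$, and the bound in expectation follows.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

We contract the whole class more strongly than the ball $K_t$. A distant function can then be exchanged for a nearby one that fits the residuals better.

\begin{proof}
We may assume $t\le1$, as the error never exceeds $2$. Let
\[
\cF'=\conv(\alpha K_t\cup\beta\cF),
\]
where $0<\beta\le\alpha\le1$ will be chosen below. Then $\beta\cF\subseteq\cF'\subseteq\cF$. We bound the norm of every $f\in\cF'$ that satisfies
\begin{equation}\label{eq:approx}
\ip{\bxi-f,f'-f}\le t^3\qquad\text{for all }f'\in\cF'.
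\end{equation}
This covers every ERM over $\cF'$. It also covers every $f$ with $J(f)\ge\sup_{\cF'}J-t^6/8$, by comparison with $f+(t^3/4)(f'-f)$. The argument therefore does not rely on the minimum being attained.

Fix $s>0$ and work on the event of Lemma~\ref{lem:event}, with $T=t+s$ and $r_0=\max\{Aw(t)/T,MT\}$. Write
\[
f=(1-\theta)\alpha h+\theta\beta g,\qquad h\in K_t,\quad g\in\cF,\quad\theta\in[0,1],
\]
and let $r=\|g\|_{\PP}\le2$. Then $\|f\|_{\PP}\le t+\theta\beta r$. If $\theta\le t$, this is at most $3t$.

Suppose that $\theta>t$, and let $k\in K_t$ be given by Lemma~\ref{lem:event}(c). Applying \eqref{eq:approx} to $f'=(1-\theta)\alpha h+\theta\alpha k$ gives $\ip{\bxi-f,\alpha k-\beta g}\le t^2$. After expanding $f$, we obtain
\[
\alpha\ip{\bxi,k}+\theta\beta^2\|g\|_n^2\le t^2+\beta\ip{\bxi,g}+\alpha^2|\ip{h,k}|+\alpha\beta\big(|\ip{k,g}|+|\ip{h,g}|\big).
\]
By Lemma~\ref{lem:event}(a) and (c), there is an absolute constant $C_1\ge1$, independent of $\alpha$ and $\beta$, such that
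\[
\frac\alpha2w(t)+\theta\beta^2\|g\|_n^2\le C_1\big(\alpha^2w(t)+T^2+\beta T\max\{r,r_0\}\big).
\]
Choose $\alpha=1/(4C_1)$ and $\beta=\alpha/(8C_1A)$. These choices do not depend on $s$, and they give
\begin{equation}\label{eq:key}
\frac\alpha4w(t)+\theta\beta^2\|g\|_n^2\le C_1T^2+C_1\beta T\max\{r,r_0\}.
\end{equation}

If $r>r_0$, then $\|g\|_n^2\ge r^2/2$ by Lemma~\ref{lem:event}(b). Multiplying \eqref{eq:key} by $\theta$, we find that $y=\theta\beta r$ satisfies $y^2/2\le C_1T^2+C_1Ty$. Hence $y\le CT$.

If $r\le r_0$, we use $C_1\beta Tr_0\le\alpha w(t)/8+C_1MT^2$. Then \eqref{eq:key} yields
\begin{equation}\label{eq:small}
w(t)\le C_2T^2
\end{equation}
with an absolute constant $C_2$. Since $\beta A\le1$, it follows that $\beta r\le\beta r_0\le CT$.

We have shown that $\|f\|_{\PP}\le C(t+s)$ with probability at least $1-Ce^{-ns^2}$, for every $s>0$. Integrating this tail proves the bound in expectation.

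For the second bound, let $s_0=c_0\cW(\cF)/\sqrt A$, where $c_0\le1/8$ is a positive constant with $8C_2c_0^2<1$. If $t\ge s_0$, take $s=t$, and we are done. If $t<s_0$, take $s=s_0$, so that $T\le2s_0\le\cW(\cF)/4$. From $\cW(\cF)=w(2)\le Aw(t)+2t$ we get $Aw(t)\ge\cW(\cF)/2$, and hence $r_0\ge2\ge r$. If $\theta>t$, then \eqref{eq:small} would give
\[
\frac{\cW(\cF)}{2A}\le w(t)\le\frac{4C_2c_0^2\,\cW(\cF)^2}{A},
\]
which is impossible because $0<\cW(\cF)\le1$. Thus $\theta\le t$ and $\|f\|_{\PP}\le3t$, with probability at least $1-Ce^{-ns_0^2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bartlett et~al.(2005)]{bartlett2005local}
P.~L. Bartlett, O.~Bousquet and S.~Mendelson. Local Rademacher complexities. \emph{Annals of Statistics}, 33, 2005.

\bibitem[Bartlett and Mendelson(2006)]{bartlett2006empirical}
P.~L. Bartlett and S.~Mendelson. Empirical minimization. \emph{Probability Theory and Related Fields}, 135, 2006.

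\bibitem[Bellec(2017)]{bellec2017optimistic}
P.~C. Bellec. Optimistic lower bounds for convex regularized least-squares. arXiv:1703.01332, 2017.

\bibitem[Boucheron et~al.(2013)]{boucheron2013concentration}
S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Chatterjee(2014)]{chatterjee2014new}
S.~Chatterjee. A new perspective on least squares under convex constraint. \emph{Annals of Statistics}, 42, 2014.

\bibitem[Kur et~al.(2023)]{kur2023variance}
G.~Kur, E.~Putterman and A.~Rakhlin. On the variance, admissibility, and stability of empirical risk minimization. \emph{NeurIPS}, 2023. arXiv:2305.18508.

\bibitem[Kur and Rakhlin(2021)]{kur2021minimal}
G.~Kur and A.~Rakhlin. On the minimal error of empirical risk minimization. \emph{COLT}, 2021. arXiv:2102.12066.

\bibitem[Ledoux and Talagrand(1991)]{ledoux1991probability}
M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

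\bibitem[Liang et~al.(2015)]{liang2015learning}
T.~Liang, A.~Rakhlin and K.~Sridharan. Learning with square loss: localization through offset Rademacher complexity. \emph{COLT}, 2015.

\bibitem[Prasadan and Neykov(2024)]{prasadan2024facts}
A.~Prasadan and M.~Neykov. Some facts about the optimality of the LSE in the Gaussian sequence model with convex constraint. arXiv:2406.05911, 2024.

\bibitem[Saumard(2017)]{saumard2017concentration}
A.~Saumard. A concentration inequality for the excess risk in least-squares regression with random design and heteroscedastic noise. arXiv:1702.05063, 2017.

\bibitem[Shang(2026)]{shang2026instance}
Z.~Shang. On the instance-specific sharp rates for constrained least squares estimators in the sequence model. arXiv:2611.11959, 2026.

\bibitem[van~de Geer and Wainwright(2017)]{geer2017concentration}
S.~van~de Geer and M.~J. Wainwright. On concentration for (regularized) empirical risk minimization. \emph{Sankhya A}, 79, 2017.

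\bibitem[Wei et~al.(2020)]{wei2020gauss}
Y.~Wei, B.~Fang and M.~J. Wainwright. From Gauss to Kolmogorov: localized measures of complexity for ellipses. \emph{Electronic Journal of Statistics}, 14, 2020. arXiv:1803.07763.

\end{thebibliography}

\appendix

\section{Lemmas}

Here the noise is standard Gaussian, and $\cF\subseteq[-2,2]^{\cX}$ is convex and contains $f_0=0$. The first lemma is a form of Talagrand's inequality. We prove it by the usual entropy method, because we need both tails for a process that is unbounded and not centered.

\begin{lemma}\label{lem:conc}
Let $\cH\subseteq[-2,2]^{\cX}$ and $\chi\in\{0,1\}$. Let $q$ be $4$-Lipschitz on $[-2,2]$, and let $d:\cH\to\R$ be bounded. Then $Z=\sup_{h\in\cH}\{\chi\ip{\bxi,h}+\PP_nq(h)+d(h)\}$ satisfies
\[
\log\E e^{un(Z-\E Z)}\le Cu^2n\,\E\sup_{h\in\cH}\|h\|_n^2\qquad\text{for }|u|\le c.
\]
\end{lemma}

\begin{lemma}\label{lem:local}
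For every $r\ge0$, we have $\E\sup_{h\in K_r}\|h\|_n^2\le r^2+11w(r)$. If $s>0$ and $q$ is $4$-Lipschitz on $[-2,2]$, then with probability at least $1-3e^{-ns^2}$,
\[
\Big|\sup_{h\in K_r}\ip{\bxi,h}-w(r)\Big|\le\frac{w(r)}2+C(sr+s^2),\qquad
\sup_{h\in K_r}(\PP_n-\PP)q(h)\le C\big(w(r)+sr+s^2\big).
\]
\end{lemma}

\begin{lemma}\label{lem:event}
There is an absolute constant $M\ge1$ with the following property. Let $A\ge1$ and $t\ge0$ satisfy $w(r)\le Aw(t)+tr$ for all $r\ge0$. For $s>0$, put $T=t+s$ and $r_0=\max\{Aw(t)/T,MT\}$. With probability at least $1-Ce^{-ns^2}$, for all $g\in\cF$ and $h\in K_t$:
\begin{enumerate}
\item[(a)] both $\ip{\bxi,g}$ and $|\ip{h,g}|$ are at most $CT\max\{\|g\|_{\PP},r_0\}$;
\item[(b)] if $\|g\|_{\PP}\ge r_0$, then $\|g\|_n^2\ge\|g\|_{\PP}^2/2$;
\item[(c)] $\|h\|_n^2\le C(w(t)+T^2)$, and some $k\in K_t$ has $\ip{\bxi,k}\ge w(t)/2-CT^2$.
\end{enumerate}
\end{lemma}

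\subsection{Auxiliary Lemmas}

The following standard facts are in \citet[Chapters 3--6 and 11]{boucheron2013concentration}. We write $\Ent(U)=\E[U\log U]-\E U\log\E U$.

\begin{lemma}\label{lem:aux}
Let $G$ and $V\ge0$ be functions of $n$ independent variables. Let $G_i$ and $V_i$ be functions of all the variables but the $i$-th, and let $G_i'$ be $G$ with the $i$-th variable resampled.
\begin{enumerate}
\item[(a)] (Efron--Stein.) $\mathrm{Var}(G)\le\sum_i\E(G-G_i)^2$.
\item[(b)] (Gaussian concentration.) If $G$ is an $L$-Lipschitz function of a standard Gaussian vector, then $\log\E e^{u(G-\E G)}\le u^2L^2/2$ for all $u$.
\item[(c)] (Self-bounding functions.) If $0\le V-V_i\le4$ and $\sum_i(V-V_i)\le V$, then $\log\E e^{uV}\le2u\E V$ for $0\le u\le1/4$.
\item[(d)] (Modified log-Sobolev inequality.) If $|u(G-G_i')|\le1$ for all $i$, then $\Ent(e^{uG})\le2u^2\E\big[e^{uG}\sum_i(G-G_i')_+^2\big]$.
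\item[(e)] (Duality.) $\E[UV]\le\Ent(U)+\E U\log\E e^V$ for every positive bounded $U$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Symmetrization and contraction]\label{lem:sym}
If $q$ is $L$-Lipschitz, then
\[
\E\sup_{h\in\cH}(\PP_n-\PP)q(h)\le\sqrt{2\pi}\,L\,\E\sup_{h\in\cH}\ip{\bxi,h}.
\]
\end{lemma}

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Let $V=\sup_h\sum_ih(X_i)^2$ and $G=n\E_{\bxi}Z$. Lemma~\ref{lem:aux}(c) applies to $V$, with $V_i$ obtained by deleting the $i$-th summand. Let $X_1',\dots,X_n'$ be an independent design, and let $V'$ be the corresponding copy of $V$.

Given both designs, only the vectors $((h(X_i),h(X_i'))_{i\le n},d(h))$ matter. Passing to their closure in $\R^{2n+1}$, we may assume that $Z$ is attained at some $h_{\bxi}$. Then
\[
G-G_i'\le\E_{\bxi}\big[(|\xi_i|+4)\,|h_{\bxi}(X_i)-h_{\bxi}(X_i')|\big]\le5\big(\E_{\bxi}(h_{\bxi}(X_i)-h_{\bxi}(X_i'))^2\big)^{1/2}.
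\]
Thus $\sum_i(G-G_i')_+^2\le50(V+V')$ and, by symmetry, $|G-G_i'|\le20$. Let $|u|\le1/40$. We apply part (d) of Lemma~\ref{lem:aux}, then part (e) to $V/4$, and then part (c). This gives
\[
\Ent(e^{uG})\le100u^2\,\E\big[e^{uG}(V+\E V)\big]\le400u^2\Ent(e^{uG})+300u^2\,\E V\,\E e^{uG}.
\]
Hence $\Ent(e^{uG})\le400u^2\,\E V\,\E e^{uG}$. In other words, the derivative of $u^{-1}\log\E e^{uG}$ is at most $400\E V$. Integrating from zero gives $\log\E e^{u(G-\E G)}\le400u^2\E V$, for either sign of $u$.

Given the design, $nZ$ is a $\sqrt V$-Lipschitz function of $\bxi$. By parts (b) and (c) and the Cauchy--Schwarz inequality, for $|u|\le1/80$,
\[
\E e^{un(Z-\E Z)}\le\E e^{u(G-\E G)+u^2V/2}\le\big(\E e^{2u(G-\E G)}\,\E e^{u^2V}\big)^{1/2}\le e^{801u^2\E V}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Lemma~\ref{lem:sym} gives $\E\sup_{K_r}(\PP_n-\PP)q(h)\le11w(r)$. The choice $q(y)=y^2$ proves the first claim. By Lemma~\ref{lem:conc} and Chernoff's bound, each of the three one-sided deviations from the mean that we need is at most $C(s\sqrt{r^2+11w(r)}+s^2)$, with probability at least $1-e^{-ns^2}$. This quantity is at most $w(r)/2+C(sr+s^2)$.
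\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:event}]
We have $T\le r_0$, $w(t)\le Tr_0$ and $w(r_0)\le Aw(t)+tr_0\le2Tr_0$. Put $\lambda=T/r_0$ and $b=2$. Apply Lemma~\ref{lem:local} at radius $r_0$ with $q(y)=\pm y^2$, and at radius $t$ with $q(y)=y^2$ and $q=\phi_\lambda$. We work on the intersection of these four events. Claim (c) is then immediate.

For $g\in K_{r_0}$, we obtain
\[
\ip{\bxi,g}\le CTr_0,\qquad\big|\|g\|_n^2-\|g\|_{\PP}^2\big|\le CTr_0,
\]
where $C$ does not depend on $M$. Taking $M\ge2C$ makes the last bound at most $r_0^2/2$. For $h\in K_t$, \eqref{eq:huber} now gives
\[
|\ip{h,g}|\le\frac\lambda2\|g\|_n^2+\PP_n\phi_\lambda(h)\le\frac34Tr_0+\frac{t^2}{2\lambda}+C(w(t)+T^2)\le CTr_0 .
\]
This proves (a) and (b) for $g\in K_{r_0}$. If $\|g\|_{\PP}>r_0$, apply these bounds to $r_0g/\|g\|_{\PP}$, which lies in $K_{r_0}$ by convexity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
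The upper bound is Theorem~\ref{thm:upper} with $A=cL$ and $t=\tau_A+n^{-1/2}$.

For the lower bound, let $\cF'$ be as in the definition of $\cE_L$, and let $w'$ be its local complexity function. Then $w'\le w$ and $w(r)\le Lw'(r/L)$. If $t>\tau_4(f_0,\cF')$, then for all $r$,
\[
w(r)\le Lw'(r/L)\le4Lw(t)+tr .
\]
Thus $\tau_4(f_0,\cF')\ge\tau_{4L}(f_0,\cF)$. If $\tau_{4L}^2\ge n^{-1}$, the claim follows from Theorem~\ref{thm:lower} applied to $\cF'$ with $A=4>\kappa$. Otherwise it is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sob}]
In this proof constants depend on $\beta$. Put $\nu=1/(2\beta)<1$ and $\|f\|_H^2=\sum_jj^{2\beta}\theta_j^2$. Let $f_t$ be the element of $K_t=B_{\PP}(f_0,t)$ of least $H$-norm, and let $\rho(t)^2=R^2-\|f_t\|_H^2$. The function $\rho$ is nondecreasing. For $t\le R$ we have $(1-t/R)f_0\in K_t$, so $\rho(t)^2\ge Rt$. We claim that
\begin{equation}\label{eq:sob}
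w(t)\asymp n^{-1/2}t^{1-\nu}\rho(t)^\nu\qquad\text{for }0<t\le t_0:=4^{-\beta}R .
\end{equation}

For $f\in K_t$, the projection inequality gives $\|f-f_t\|_H^2\le\|f\|_H^2-\|f_t\|_H^2\le\rho(t)^2$. Also $\|f-f_t\|_{\PP}\le2t$. By Cauchy--Schwarz,
\[
w(t)^2\le\frac2n\sum_j\min\{4t^2,\rho(t)^2j^{-2\beta}\},
\]
which gives the upper bound in \eqref{eq:sob}.

For the lower bound, let $k=\lfloor(\rho(t)/t)^{1/\beta}\rfloor\ge2$. Let $E$ be the subspace of $\mathrm{span}(\varphi_1,\dots,\varphi_k)$ that is $H$-orthogonal to $f_t$. If $g\in E$ and $\|g\|_{\PP}\le t$, then $\|g\|_H\le\rho(t)$, and so $f_t+g\in K_{2t}$. Therefore $2w(t)\ge w(2t)\ge t\,\E N$, where $N$ is the $L_2(\PP)$-norm of the $L_2(\PP)$-projection of $\sum_{j\le k}\ip{\bxi,\varphi_j}\varphi_j$ onto $E$. We have $\E N^2\ge(k-1)/n$. Conditioning on the design gives $\E N^4\le3(2k/n)^2$. By H\"older's inequality $\E N\gtrsim\sqrt{k/n}$, and \eqref{eq:sob} follows.

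Cauchy--Schwarz also gives $\cW(\cF_\beta)\le n^{-1/2}$, so $\bar t\le n^{-1/4}\le t_0$ for large $n$. From \eqref{eq:sob} and $\rho(t)^2\ge Rt$ we get $\bar t^{\,2}\gtrsim n^{-4\beta/(4\beta+1)}$. This order is attained at $f_0=R\varphi_1$, where $\|f_t\|_H\ge R-t$ and $\rho(t)^2\le2Rt$.

It remains to compare the error with $\bar t^{\,2}$. By \eqref{eq:sob} and monotonicity of $\rho$, we have $w(\gamma\bar t)\lesssim\gamma^{1-\nu}\bar t^{\,2}$ for $\gamma\in(0,1)$. For a small constant $\gamma$, this gives $4w(\gamma\bar t)+\gamma\bar t^{\,2}<w(\bar t)$, and hence $\tau_4\ge\gamma\bar t$. Theorem~\ref{thm:lower} yields $\E\|\erm-f_0\|_{\PP}^2\gtrsim\tau_4^2\gtrsim\bar t^{\,2}$.

Conversely, Lemma~\ref{lem:event} applies with $A=1$ and $t=\bar t$, in which case $r_0=MT$. By \eqref{eq:kkt}, $\|\erm-f_0\|_n^2\le\ip{\bxi,\erm-f_0}$. Parts (a) and (b) of that lemma then give $\|\erm-f_0\|_{\PP}\le C(\bar t+s)$ with probability at least $1-Ce^{-ns^2}$. Hence $\E\|\erm-f_0\|_{\PP}^2\lesssim\bar t^{\,2}+n^{-1}\lesssim\bar t^{\,2}$.
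\end{proof}

\subsection{Tightness of the threshold: proof of Theorem \ref{thm:sharp}}\label{sec:example}

Classes of spikes were also used by \citet{kur2021minimal}. Our spikes are one-sided. The residuals that they leave have negative mean, and this repels ERM from the more complex part of the class.

\paragraph{Construction}
Fix $b>0$, $p\in(0,1/2]$ and $A'>1$. Let $\PP$ be uniform on $[0,1]$, and let $I=[0,p]$. Put $a=A'p\delta/(1-p)$, where $\delta>0$ is small enough that $\delta,a\le b$. Let $\cK$ consist of the functions with values in $[0,\delta]$ that vanish outside a finite subset of $I$. Let $\cB$ consist of the functions $b1_I+v$, where $v$ has values in $[0,a]$ and vanishes outside a finite subset of $I^c$. Both sets are convex. Define
\[
f_0\equiv-b/2,\qquad\cF=f_0+\conv(\cK\cup\cB)\subseteq[-b/2,b/2]^{[0,1]}.
\]
Every element of $\cF-f_0$ has the form $(1-\theta)k+\theta g$ with $k\in\cK$, $g\in\cB$ and $\theta\in[0,1]$. Its $L_2(\PP)$-norm is $\theta D$, where $D=b\sqrt p$.

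\paragraph{Gaussian averages}
Let $\mu=\E\xi_+=(2\pi)^{-1/2}$ and $\omega=p\delta\mu$. The design points are almost surely distinct. By the law of large numbers, in $L_1$,
\[
\sup_{k\in\cK}\ip{\bxi,k}=\frac\delta n\sum_{X_i\in I}(\xi_i)_+\to\omega,\qquad
\sup_{g\in\cB}\ip{\bxi,g}=\frac bn\sum_{X_i\in I}\xi_i+\frac an\sum_{X_i\notin I}(\xi_i)_+\to A'\omega .
\]
Consequently,
\begin{equation}\label{eq:profile}
w(t)\to\omega\big(1+(A'-1)t/D\big)\quad(0\le t\le D),\qquad\cW(\cF)=w(D)\to A'\omega .
\end{equation}
If $A<A'$, then a small fixed $t>0$ satisfies $w(D)>Aw(t)+tD$ for all large $n$. Hence $\liminf\tau_A>0$. In the same way, $\liminf t_l>0$ whenever $l>1/A'$.

\paragraph{The error of ERM}
Suppose now that $A'<\kappa_b=1+b/(2\mu)$. Let $y_i=\min\{(\xi_i)_+,\delta\}$, and choose $k^*\in\cK$ with $k^*(X_i)=y_i$ for $X_i\in I$. Then $\ip{\bxi-k^*,k-k^*}\le0$ for all $k\in\cK$. Moreover,
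\[
\Gamma:=\sup_{g\in\cB}\ip{\bxi-k^*,g-k^*}=\frac1n\sum_{i=1}^n\Big[1_I(X_i)(\xi_i-y_i)(b-y_i)+1_{I^c}(X_i)\,a(\xi_i)_+\Big].
\]
As $\delta\to0$, we have $\E y_i=\delta/2+O(\delta^2)$ and $\E(\xi_i-y_i)y_i=\delta\,\E(\xi-\delta)_+=\delta\mu+O(\delta^2)$. Therefore
\[
\E\Gamma=-p\delta\Big(\frac b2+\mu\Big)+A'p\delta\mu+O(\delta^2)=\omega\big(A'-\kappa_b+O(\delta)\big).
\]
Fix $\delta$ so small that this is negative. The summands of $\Gamma$ are i.i.d.\ and bounded in absolute value by $b|\xi_i|$. By Chernoff's bound, $\Pr(\Gamma\ge0)\le e^{-c'n}$ for some $c'>0$ independent of $n$.

On the event $\{\Gamma<0\}$, every $f=(1-\theta)k+\theta g$ with $\theta>0$ satisfies
\[
J(f)-J(k^*)\le\ip{\bxi-k^*,f-k^*}\le\theta\Gamma<0 .
\]
On this event, every ERM thus has $\theta=0$ and equals $f_0$ almost everywhere. We conclude that
\[
\E\|\erm-f_0\|_{\PP}^2\le b^2e^{-c'n}.
\]

\paragraph{Choice of parameters}
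For Theorem~\ref{thm:sharp}, take $b=2$, $p=1/8$ and $\max\{A,1/l\}<A'<\kappa$. The class is non-degenerate because $D=2^{-1/2}$. Also $\|f-f_0\|_n^2\le4\PP_n(I)+a^2$ on $\cF$. For small $\delta$, the empirical unit ball around $f_0$ is therefore all of $\cF$ with probability tending to one, so both versions of $t_l$ are covered. This proves the theorem.\qed

For general $b$, the same class shows that Lemma~\ref{lem:general}(i), with $\cG=\cF$ and $t=0$, fails if $\kappa_b$ is replaced by a smaller number. Taking $b$ large, and then $p$ and $\delta$ small, makes $A'$ as large as we wish while the envelope $b1_I+a1_{I^c}$ of $\cF-f_0$ has $L_q(\PP)$-norm at most one. This proves Remark~\ref{rem:b}. Finally, for $b=2$, $p=1/8$ and $A'=3.8$, \eqref{eq:profile} gives $\tau_4=0$ for large $n$ and $\liminf\tau_{3.6}>0$, as claimed in Remark~\ref{rem:limits}.

\end{document}
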